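# Exact bounds on the poisoning of H₂ dissociation on Pd(100) by arbitrary sulfur adlayers

Claude

*Autonomous unpublished manuscript*

## Abstract

Density-functional calculations show that H₂ dissociation on Pd(100) is activated but exothermic for the (2×2) sulfur adlayer (coverage Θ = 1/4) and repulsive for the c(2×2) adlayer (Θ = 1/2). We extend the analysis to every coverage and every arrangement in which no two sulfur atoms occupy adjacent hollow sites. Assume a pairwise or saturating H–S repulsion that decreases with distance and may have any range. We prove that the sulfur-induced energy of a molecule dissociating into two empty hollows is then at most 12/5 times its value for the (2×2) adlayer. The factor is 23/10 in the final state, and 2 if the repulsion decays at least as $r^{-3}$. All three factors are optimal. With the published energies, dissociation remains exothermic for all Θ < 1/2, by at least 0.23 eV in general and 0.36 eV for $r^{-3}$ decay. If the barrier is set by the sulfur bonded to the two bridge Pd atoms, non-activated pathways survive in every adlayer with Θ < 1/5, and barriers of at most 0.16 eV survive for Θ < 1/3. For the corresponding rate model we determine the exact range of the sticking coefficient at each coverage. The lattice inequalities are exact; their application to Pd(100) depends on the stated assumptions.

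## I. INTRODUCTION

A poison can deactivate a catalyst by removing adsorption sites or by raising barriers on the way to them. Hydrogen on sulfur covered Pd(100) is the system in which this distinction has been examined most closely. Experiments show that the sticking coefficient of slow molecules falls by about two orders of magnitude at Θ ≈ 1/4 and by about three at Θ ≈ 1/2 [1,2]. The loss of hydrogen uptake was first attributed to site blocking [2].

Density-functional theory (DFT) led to a different picture. Wilke and Scheffler found that the (2×2) adlayer creates barriers while adsorption stays exothermic [3]. Wei, Groß, and Scheffler mapped the six-dimensional potential energy surface (PES) [4]. They concluded that barriers govern the poisoning for Θ ≤ 1/4, and that the PES of the c(2×2) adlayer is repulsive. Quantum and classical dynamics [5], neural-network representations [6], and *ab initio* molecular dynamics [7] followed.

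These studies treat selected periodic adlayers. A real surface contains islands, vacancies, and domain walls, and a few such defects may carry all of its activity. Calculations for individual structures cannot tell at which coverage blocking must take over, or how strong the poisoning can be at a given coverage. Statistical ensemble models count free sites for an assumed distribution of the poison [8], so they do not answer these questions either.

In this paper we derive bounds that hold for all arrangements. They carry the conclusion of Ref. 4, barriers rather than blocking, from one ordered structure to every adlayer with Θ < 1/2. No new electronic-structure calculation is reported. Some of the counting follows the method of geometrical inequalities, which Kanamori and Kaburagi developed for lattice-gas ground states [9]. To our knowledge, arrangement-independent bounds of this kind have not been given for this reaction.

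Section II specifies the model. The PES is bounded in Sec. III, and the low-barrier pathways are counted in Sec. IV. Section V treats the sticking coefficient, and Sec. VI concludes.

## II. MODEL AND INPUT DATA

### A. Adlayers and dissociation geometry

The hollow sites form a square lattice of spacing $a=2.85$ Å, which is our unit of length. An *adlayer* Λ is a set of hollows occupied by sulfur, no two of them nearest neighbors. It may be periodic with any period or drawn from any translation-invariant ensemble. All densities are per hollow site.

A bridge site lies between two hollows and between two Pd atoms. We call it *open* if both hollows are empty. There are two bridges per hollow. Each S atom closes four bridges, and no bridge is closed twice. The density of open bridges is therefore

$$n=2-4\Theta . \tag{1}$$

We consider the hollow-bridge-hollow cut through the PES above an open bridge. The bridge is the origin, and the hollows are at $(x,y)$ with $x$ an integer and $y$ a half-integer. The sites $(0,\pm\frac12)$ are empty. The H atoms are at height $Z$ and lateral positions $\mathbf r_\pm=(0,\pm t)$, where $t=d_{\rm H-H}/2a\le\frac12$. The free molecule has $t=0.13$.

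Let $V_\Lambda$, $V_0$, and $V_p$ denote this cut for the adlayer Λ, the clean surface, and the (2×2) adlayer. In the (2×2) adlayer, every second site of each odd column is occupied. This is the h₁-b₁-h₂ geometry of Ref. 4, from which we take three results:

- The clean cut is non-activated, and its depth is 1.22 eV.
- $V_p=-0.79$ eV at $Z=0.08$ Å and $d_{\rm H-H}=2.85$ Å, that is, at $t=\frac12$.
- The barrier of $V_p$ is 0.16 eV.

As in Ref. 4, the substrate is rigid and zero-point energies are omitted.

### B. Assumptions

We use two independent assumptions, (A) in Sec. III and (B) in Secs. IV and V.

**(A) Decreasing repulsion of arbitrary range.** The energy has the embedded-atom form [10]

$$V_\Lambda=V_0+F(\varrho_+)+F(\varrho_-),\qquad \varrho_\pm=\sum_{\mathbf R\in\Lambda}w(|\mathbf R-\mathbf r_\pm|). \tag{2}$$

Here $w\ge0$ is summable over the lattice and nonincreasing for lateral distances $r\ge1$. Shorter distances do not occur above an open bridge. The function $F$ is concave and nondecreasing, with $F(0)=0$; pair interactions correspond to $F(\varrho)=\varrho$. Both functions may depend on $Z$ and $d_{\rm H-H}$, but not on Λ. Neither has to be known. This form reflects the growth of the barriers with proximity to sulfur found in Refs. 3 and 4. It excludes oscillating tails and mutual reinforcement of S atoms.

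**(B) Local barriers.** The barrier of an open bridge depends only on the occupation of its four *flank* sites $(\pm1,\pm\frac12)$, and it does not decrease when sulfur is added. No additivity is assumed.

The flanks are the only sites from which sulfur can bond to the two bridge Pd atoms. At both maxima along the (2×2) pathway, $d_{\rm H-H}\le1.05$ Å, so all other sites are at least 3.75 Å from the H atoms. Reference 4 regards direct repulsion as absent already at 3.3 Å. Assumption (B) thus retains the short-range part of both mechanisms identified there: direct repulsion and the modification of neighboring Pd atoms.

## III. POTENTIAL ENERGY SURFACE ABOVE AN OPEN BRIDGE

### A. Comparison with the (2×2) adlayer

Under assumption (A), every open bridge of every adlayer satisfies

$$0\le V_\Lambda-V_0\le\kappa\,(V_p-V_0) \tag{3}$$

at every height $Z$, with

$$\kappa=\begin{cases}12/5 & \text{for } \frac18\le t\le\frac12,\\ 23/10 & \text{for } t=\frac12,\\ 2 & \text{for } 0\le t\le\frac12,\text{ if } r^3w(r)\text{ is nonincreasing.}\end{cases} \tag{4}$$

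None of these constants can be lowered. Two known elbow plots therefore enclose the elbow plot of any open bridge.

The lower bound is evident. For the upper bound it suffices to show that $\varrho_++\varrho_-\le\kappa(\varrho_+^p+\varrho_-^p)$. Indeed, concavity and $\kappa\ge2$ then give

$$F(\varrho_+)+F(\varrho_-)\le2F\!\left(\tfrac\kappa2(\varrho^p_++\varrho^p_-)\right)\le\kappa F(\varrho^p_++\varrho^p_-)\le\kappa\left[F(\varrho^p_+)+F(\varrho^p_-)\right].$$

Let $\rho_1<\rho_2<\dots$ be the possible H–S distances, and let $\mathcal N_\Lambda(\rho)$ count the H–S pairs at distance at most ρ. Summation by parts gives

$$\varrho_++\varrho_-=\sum_i\mathcal N_\Lambda(\rho_i)\,[w(\rho_i)-w(\rho_{i+1})]. \tag{5}$$

The brackets are nonnegative, so we only have to compare $\mathcal N_\Lambda$ with $\mathcal N_p$.

### B. Counting the sulfur atoms

A site with $|y|=j+\frac12$ has squared distances $x^2+(\eta+j)^2$ from the two H atoms, where $\eta=\frac12\mp t$ lies in $[0,1]$. For fixed η and ρ, we call $[x,j]$ *inside* if $x^2+(\eta+j)^2\le\rho^2$. Let $k_x$ be the number of inside values $j\ge0$ in column $x$. We call the nonincreasing sequence $(k_0,k_1,\dots)$ the *shape*.

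The inside sites form a set $D_\eta$ with $2k_{|x|}$ consecutive sites in column $x$. The count $\mathcal N_\Lambda$ is the sum of the numbers of S atoms in the two sets $D_{1/2\mp t}$.

A column with $x\neq0$ holds at most $k_{|x|}$ atoms. The central column consists of two available runs of $k_0-1$ sites, so it holds at most $2m$ atoms, with $m=\lfloor k_0/2\rfloor$. Define

$$O=k_1+k_3+\dots,\qquad E=k_2+k_4+\dots\le O,\qquad N=O+E+m .$$

Then $D_\eta$ contains at most $2N$ atoms of Λ and exactly $2O$ atoms of the (2×2) adlayer. We claim that

$$\delta\equiv N-2O=m-(O-E)\le\tfrac3{10}\,O, \tag{6}$$

except for the shapes (2,2,2) and (3,2,2), which have $(N,O)=(5,2)$, and the shape (3,3,3), which has $(N,O)=(7,3)$.

Comparing squared distances gives four implications between inside sites:

- (i) $[0,j]\Rightarrow[1,j-1]$ for $j\ge1$.
- (ii) $[0,3]\Rightarrow[3,0]$. For $j\ge5$, $[0,j]$ implies both $[3,j-2]$ and $[5,0]$.
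- (iii) $[2,0]\Rightarrow[1,1]$.
- (iv) $[4,j]\Rightarrow[3,j+1]$ for $j\le2$.

Note also that $O=E$ forces $k_1=k_2$ and $k_3=k_4$. There are four cases.

(a) Let $k_0\ge6$. By (i) and (ii), $O\ge(k_0-1)+(k_0-2)+1$. Hence $\delta\le k_0/2\le0.3\,O$.

(b) Let $k_0\le5$ and $O>E$. If $k_0\le3$, then $\delta\le0$. Otherwise $\delta\le1$, and $O\ge4$ by (i) and (ii).

(c) Let $k_0\le5$, $O=E$, and $k_3\ge1$. By (iv), $k_3=k_4$ requires $k_3\ge4$. Hence $O\ge8$, while $\delta\le2$.

(d) Let $O=E$ and $k_3=0$. Then $k_0\le3$ by (ii). If $k_1=k_2=0$, (i) gives $\delta=0$. The possibility $k_1=k_2=1$ contradicts (iii). Only the three exceptional shapes remain.

This proves Eq. (6).

### C. Results

#### 1. Arbitrary decreasing repulsion

Put $\sigma=12O-5N$. We must show that the values of σ for the two sets $D_\eta$ have a nonnegative sum.

A shape obeying Eq. (6) has $\sigma\ge O/2$. Since σ is an integer, $\sigma\ge1$ unless $O=0$. The shape (3,3,3) has $\sigma=1$, and the other two exceptions have $\sigma=-1$.

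If one set has $\sigma=-1$, then $\rho^2\ge5$, so the other set has $O\ge1$. The sum can therefore be negative only if both sets have $k_1=k_2=2$. This requires

$$4+(\tfrac32+t)^2\le\rho^2<1+(\tfrac52-t)^2,$$

which implies $t<\frac18$. The constant 12/5 follows.

To see that it is optimal, remove one atom from the c(2×2) adlayer and take a bridge next to the vacancy. The set $D_\eta$ then contains $k_0+2(O+E)-1$ atoms. Choose $F(\varrho)=\varrho$, and let $w$ be constant up to ρ and zero beyond. For $t=0.4$ and $\rho^2=8.5$, the shapes are (3,3,3) and (3,2,2). They give $\mathcal N_\Lambda=24$ and $\mathcal N_p=10$.

#### 2. The final state

For $t=\frac12$ we have $\eta=0$ and $\eta=1$. Exceptional shapes then occur only in two ranges:

- For $8\le\rho^2<9$, the shapes are (3,3,3) and (2,2,2). The column bounds give $\mathcal N_\Lambda\le24$, and $\mathcal N_p=10$.
- For $9\le\rho^2<10$, the shapes are (4,3,3,1) and (3,2,2). The column bounds give $\mathcal N_\Lambda\le28$, and $\mathcal N_p=12$.

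In each range one set has an even $k_0$. Its central column reaches the bound only if the sites $(0,\pm\frac32)$ are occupied. But then $(1,\pm\frac32)$ are empty, and column 1 of the set with $k_1=2$ holds at most one atom instead of two.

The column bounds thus cannot all be reached, and the ratios are at most 23/10 and 27/12. Together with Eq. (6), this proves $\kappa=23/10$. The vacancy structure attains this value at $\rho^2=8$.

#### 3. Repulsion decaying at least as $r^{-3}$

By Eq. (5), it suffices to show for each η that

$$\sum_i\delta(\rho_i)\,[w(\rho_i)-w(\rho_{i+1})]\le0 . \tag{7}$$

Let $c^2=4+(1+\eta)^2$ and $g=c^3w(c)$. For $\rho<c$ we have $k_2\le1$, $k_3=0$, and $k_0\le3$. Cases (b) and (d) then give $\delta\le0$. Moreover, $\delta=-1$ on the two intervals

$$1+\eta^2\le\rho^2<(1+\eta)^2,\qquad 1+(1+\eta)^2\le\rho^2<4+\eta^2,$$

where the shapes are (1,1) and (2,2).

For $r<r'\le c$, the decay condition gives $w(r)-w(r')\ge g\,(r^{-3}-r'^{-3})$. The terms with $\rho_i<c$ therefore contribute at most $-g(G_1+G_2)$, where

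$$G_1=(1+\eta^2)^{-3/2}-(1+\eta)^{-3},\qquad G_2=[1+(1+\eta)^2]^{-3/2}-(4+\eta^2)^{-3/2}\ge0 .$$

For $\rho\ge c$ we use $\delta\le m\le(\rho+1-\eta)/2$ and $w\le g\,r^{-3}$. After summation by parts, these terms contribute at most

$$\frac{c+1-\eta}2\,w(c)+\frac12\int_c^\infty w\,dr\le g\,T,\qquad T=\frac3{4c^2}+\frac{1-\eta}{2c^3}.$$

The function $T$ decreases with η, with $T(0)<0.195$ and $T(\frac12)=0.136$. Since $1+\eta\ge1+\eta^2$,

$$G_1\ge(1+\eta^2)^{-3/2}\,[1-(1+\eta)^{-3/2}].$$

For $\eta\ge\frac12$, this gives $G_1>0.16>T$.

For $\eta\le\frac12$, concavity of the bracket gives $G_1\ge0.65\,\eta$. The first term of $G_2$ is convex and lies above its tangent at $\eta=0$, so $G_2\ge0.228-0.54\,\eta$. Hence $G_1+G_2\ge0.228>T$.

This proves Eq. (7), and thus $\kappa=2$. Equality holds at $t=\frac12$ for a nearest-neighbor pair repulsion in the adlayer with Θ = 1/3 of Table I. There each empty hollow has two sulfur neighbors.

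#### 4. Adsorption energy

We evaluate Eq. (3) at $Z=0.08$ Å and $t=\frac12$, where $V_p=-0.79$ eV and $V_0\ge-1.22$ eV:

$$V_\Lambda\le\kappa V_p-(\kappa-1)V_0\le\begin{cases}-0.23\ \text{eV} & (\kappa=23/10),\\ -0.36\ \text{eV} & (\kappa=2).\end{cases} \tag{8}$$

Dissociation is thus exothermic at every open bridge. By Eq. (1), such bridges have positive density whenever Θ < 1/2. Complete site blocking requires the saturated c(2×2) adlayer.

Equation (8) inherits the errors of its input. A thicker slab and a higher cutoff change $V_p$ to −0.72 eV [4], and the clean-surface energy changes by up to 0.12 eV with slab thickness [11]. With both errors taken in the unfavorable direction, the bound for κ = 2 is still −0.10 eV. The bound for κ = 23/10 becomes +0.09 eV, so its margin lies within the worst-case DFT uncertainty.

## IV. NUMBER OF LOW-BARRIER PATHWAYS

### A. Classification of the bridges

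Each Pd atom of an open bridge touches two flank sites. These sites are adjacent, so at most one of them is occupied. Four classes of open bridge remain:

- no occupied flank, with density $n_0$;
- one occupied flank, with density $n_1$;
- two occupied flanks in *cis* position, separated by (2,0), with density $n_c$;
- two occupied flanks in *trans* position, separated by (2,1), with density $n_t$.

We write $n_2=n_c+n_t$. All open bridges of the (2×2) adlayer are *cis*. Under assumption (B), class 0 is non-activated, and classes 1 and *cis* have barriers of at most 0.16 eV.

Let $p$ be the fraction of Pd atoms with no sulfur neighbor. Such an atom belongs to four bridges, all of them open. Each S atom touches four Pd atoms. Hence

$$n_0+n_1+n_2=2-4\Theta,\qquad 2n_0+n_1=4p,\qquad p\ge\max(1-4\Theta,0). \tag{9}$$

Let $P_{11}$, $P_{20}$, and $P_{21}$ be the densities of S–S pairs of types (1,1), (2,0), and (2,1), including their symmetry equivalents. We call these pairs *close*. In general $n_t=P_{21}$. If $P_{11}=0$, then also $p=1-4\Theta$ and $n_c=2P_{20}$. These relations and Eq. (9) give Table I; the last two rows follow by inspection.

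**TABLE I.** Extremal adlayers and their densities of open bridges.

| Θ | Lattice vectors | $p$ | $n_0$ | $n_1$ | $n_c$ | $n_t$ |
|---|---|---|---|---|---|---|
| 0 | clean surface | 1 | 2 | 0 | 0 | 0 |
| 1/8 | (2,2), (2,−2) | 1/2 | 1/2 | 1 | 0 | 0 |
| 1/6 | (2,−1), (0,3) | 1/3 | 1/6 | 1 | 0 | 1/6 |
| 1/5 | (2,1), (−1,2) | 1/5 | 0 | 4/5 | 0 | 2/5 |
| 1/4 | (2,0), (0,2) | 0 | 0 | 0 | 1 | 0 |
| 1/3 | (1,−1), (3,0) | 0 | 0 | 0 | 0 | 2/3 |
| 1/2 | (1,1), (1,−1) | 0 | 0 | 0 | 0 | 0 |

Large domains of two structures realize any weighted average of their rows. Below, "attained" includes this limit of large domains.

### B. Results

#### 1. Non-activated pathways

Every adlayer satisfies

$$n_0\ge f(\Theta)\equiv\max\left(2-12\Theta,\ \tfrac32-8\Theta,\ 1-5\Theta,\ 0\right). \tag{10}$$

The corners of $f$ are at Θ = 1/8, 1/6, and 1/5. Table I shows that the bound is attained at every coverage. The end point $n_0=0$ is an instance of the problem of piercing all translates of two rectangles [12], and 1/8 is the known close-packing density when all close pairs are excluded [13]. Equation (10) gives the whole curve.

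*First branch.* The six hollows touching the two Pd atoms of a bridge form a 2×3 or 3×2 rectangle. The bridge is of class 0 exactly when this rectangle is empty. Each hollow belongs to 12 rectangles. If a rectangle holds ν atoms, its emptiness indicator is $1-\nu+\max(\nu-1,0)$. Therefore

$$n_0=2-12\Theta+\Omega , \tag{11}$$

where $\Omega\ge0$ is the sum of $\max(\nu-1,0)$ over rectangles, per site. This proves the first branch.

*Second branch.* A rectangle holds at most three atoms, so $\max(\nu-1,0)$ is at least 2/3 of the number of pairs in it. A rectangle containing a (2,1) pair holds no third atom. Pairs of types (1,1), (2,0), and (2,1) lie in 4, 2, and 1 rectangles, respectively. Hence

$$\Omega\ge\tfrac83P_{11}+\tfrac43P_{20}+P_{21}. \tag{12}$$

Now consider the 12 hollows around a Pd atom, with that atom as origin. There are four inner sites $(\pm\frac12,\pm\frac12)$ and a ring of eight outer sites $(\pm\frac12,\pm\frac32)$, $(\pm\frac32,\pm\frac12)$. Let $u$ inner and $v$ outer sites be occupied. Let $q$ count the close pairs among these atoms, with an inner–inner pair counted twice. We show that

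$$2u+v\le2+q . \tag{13}$$

Any two of the atoms are close if one of them is inner. For $u=1$ this gives $q\ge v$, and for $u=2$ it gives $q\ge2+2v$.

For $u=0$, among any three outer atoms two are at most two steps apart along the ring, and these two are close. The graph of close pairs therefore has at most two components, so $q\ge v-2$. This proves Eq. (13).

A (1,1) pair lies in seven such clusters and is inner–inner in one of them. A (2,0) pair and a (2,1) pair each lie in four. Averaging Eq. (13) and using Eq. (12), we obtain

$$16\Theta\le2+8P_{11}+4P_{20}+4P_{21}\le2+4\Omega .$$

With Eq. (11), this is $n_0\ge\frac32-8\Theta$.

*Third branch.* A 3×3 block of hollows contains four rectangles. Consider the number of empty rectangles in the block, plus the number of atoms in it, with a central atom counted twice. This sum is at least 2, because a single off-center atom leaves at least one rectangle empty. Averaging gives $2n_0+10\Theta\ge2$, which completes the proof of Eq. (10).

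#### 2. Pathways with barriers of at most 0.16 eV

Every adlayer satisfies

$$n_0+n_1+n_c\ge\max(2-6\Theta,0). \tag{14}$$

By Eq. (9), it suffices to show that $n_t\le2\Theta$.

Join the two atoms of each (2,1) pair by a straight segment. The segment crosses two unit squares of the hollow lattice. In each square it runs from an occupied corner to the midpoint of a far side. The other three corners are empty, because each is adjacent to one of the two atoms.

Segments that enter the same square therefore start at the same atom and meet only there. The midpoint is the bridge itself, which belongs to only one pair. The segments thus form a planar graph.

A (2,1) step changes the parity of the sum of the coordinates, so the graph is also bipartite. By Euler's formula, every finite part of it has fewer than two edges per vertex. Hence $n_t\le2\Theta$.

The bound (14) is attained by the structure with Θ = 1/3 in Table I, mixed with clean or c(2×2) domains.

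If the flank atoms act additively, more follows. The four flanks are equivalent under the mirror symmetries of the cut, so *cis* and *trans* bridges have the same elbow plot. All $2-4\Theta$ open bridges then have barriers of at most 0.16 eV.

## V. DEPENDENCE OF THE STICKING COEFFICIENT ON THE COVERAGE

As in lattice-gas kinetics, let an open bridge with $k$ occupied flanks contribute $s_k$ to the initial sticking coefficient:

$$S=s_0n_0+s_1n_1+s_2n_2,\qquad s_0\ge s_1\ge s_2\ge0 . \tag{15}$$

The $s_k$ depend on the beam conditions, and they include neighboring pathways such as that over the h₁ hollow. Equation (15) is a further approximation. It neglects closed bridges and steering by more distant atoms. The lower bounds below only require that each bridge of class $k$ contribute *at least* $s_k$.

Put $\gamma=s_0-2s_1+s_2$. With Eq. (9), the sticking coefficient can be written in two ways:

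$$S=s_2(2-4\Theta)+4(s_1-s_2)\,p+\gamma n_0=s_2(2-4\Theta)+2(s_0-s_2)\,p-\tfrac12\gamma n_1 .$$

Let $p_*=\max(1-4\Theta,0)$. Using the first form for $\gamma\ge0$ and the second for $\gamma\le0$, we find $S\ge S_{\min}$, with

$$S_{\min}=s_2(2-4\Theta)+\begin{cases}4(s_1-s_2)\,p_*+\gamma f(\Theta), & \gamma\ge0,\\ 2(s_0-s_2)\,p_*, & \gamma\le0.\end{cases} \tag{16}$$

For $\gamma\ge0$, the structures at Θ = 0, 1/8, 1/6, 1/5, 1/4, and 1/2 minimize $p$ and $n_0$ simultaneously. So do mixtures of consecutive structures in this list. The same adlayers are therefore the strongest poisons for all values of the $s_k$ with $\gamma\ge0$.

For $\gamma\le0$, the minimum is attained by (2×2) domains mixed with clean or c(2×2) domains, for which $n_1=0$.

The upper bound $S\le s_0(2-4\Theta)$ is attained by c(2×2) islands on the clean surface. Mixing the two extremes gives every intermediate value. The exact range at coverage Θ is thus

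$$S_{\min}(\Theta)\le S\le s_0(2-4\Theta). \tag{17}$$

As an illustration, the measured hundredfold reduction at Θ = 1/4 suggests $s_2=0.02\,s_0$. If we also assume $s_1=\sqrt{s_0s_2}$, then $S/S(0)$ at Θ = 1/5 ranges from 0.06 to 0.6. Islands of the (2×2) phase give 0.21. Coverage alone thus leaves the activity uncertain by a factor of ten.

Above Θ = 1/4, Eq. (16) contains no free parameter once the (2×2) value is known:

$$S\ge(2-4\Theta)\,S_{(2\times2)} . \tag{18}$$

Equality holds for any adlayer obtained by filling h₁ sites of the (2×2) structure. Each remaining h₁ site is a vacancy of the c(2×2) lattice.

Equation (18) offers an explanation of why sticking is still observed near Θ = 1/2 [1], although the ideal c(2×2) PES is repulsive. A vacancy concentration of 5% already yields one tenth of the (2×2) value. This estimate does not establish the origin of the measured signal, since subsurface sulfur may also have been present [5].

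## VI. CONCLUSION

We have bounded the poisoning of H₂ dissociation on Pd(100) for all sulfur adlayers with nearest-neighbor exclusion. The results can be summarized as follows.

(1) Under assumption (A), the sulfur-induced energy above any open bridge is at most 12/5 of its (2×2) value, or twice that value for $r^{-3}$ decay. With the energies of Ref. 4, dissociation is exothermic for every Θ < 1/2. The range in which barriers rather than complete blocking govern the poisoning is thereby doubled, and it covers all arrangements.

(2) Under assumption (B), non-activated pathways cannot be eliminated below Θ = 1/5. The (√5×√5) structure removes all class-0 bridges at exactly this coverage.

(3) Under the same assumption, at least $2-6\Theta$ pathways per site have barriers of at most 0.16 eV. For additive flank interactions the number is $2-4\Theta$.

(4) Within the rate model (15), Eqs. (16) and (17) give the exact range of the sticking coefficient, and Table I lists the extremal adlayers.

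Assumptions (A) and (B) have not been derived from first principles, and many-body lateral interactions are known to matter for other adsorbates on this surface [14]. Two DFT calculations would test the assumptions where the bounds are tight. The first is the hollow-bridge-hollow cut at a c(2×2) vacancy, and the second is the same cut for the striped adlayer with Θ = 1/3. Equation (8) predicts that both are exothermic.
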